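\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.4in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Li}{\operatorname{Li}}

\title[Primes primitively represented by shifted forms]
{Primes primitively represented by shifted quadratic forms: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fuchs, Hsu, Rickards, Schindler and Stange showed that, under natural local
hypotheses, a shifted binary quadratic form primitively represents
$\gg N/(\log N)^{3/2}$ primes up to $N$ in a given arithmetic progression.
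We give a short proof from textbook results. The main point is to build into
the represented integer one fixed factor, which allows us to choose the class
that represents it. This removes the need for tables of local conditions, for
a squarefree sieve, and for the theorem of Bourgain and Fuchs. The same proof
gives a necessary and sufficient condition for progressions of any modulus.
\end{abstract}

\maketitle

\section{Introduction}

We give a short proof of the following theorem of Fuchs, Hsu, Rickards,
Schindler and Stange. For a binary quadratic form $f$ and fixed integers $A$
and $B$, let
\[
\pi_f(N;m,\ell)=\#\left\{p\le N \text{ prime}:\
\begin{array}{l} p\equiv \ell \pmod m,\\
p=Bf(x,y)+A \text{ for some coprime } x,y\in\ZZ\end{array}\right\}.
\]

\begin{theorem}[{\cite[Theorem 1.1]{FHRSS}}]\label{thm:main}
Let $f=ax^2+bxy+cy^2$ be integral and primitive, with non-square discriminant
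$D$, and with $a>0$ if $D<0$. Let $A\neq0$ and $B\ge1$ be coprime integers,
and let $m\ge 1$ and $\ell$ be integers. Suppose that
\begin{equation}\label{eq:hyp}
\bigl(\,2\mid AB \ \text{ or }\ D\not\equiv5 \!\!\pmod 8\,\bigr)
\qquad\text{and}\qquad \gcd\bigl(m,\,2DB\ell(\ell-A)\bigr)=1 .
\end{equation}
Then, for large $N$,
\begin{enumerate}
\item $\pi_f(N;1,1)\asymp N/(\log N)^{3/2}$;
\item $\pi_f(N;m,\ell)\gg N/(\log N)^{3/2}$.
\end{enumerate}
The implied constants may depend on $f,A,B,m$ and $\ell$.
\end{theorem}

The statement in \cite{FHRSS} also includes the normalization $\gcd(a,2D)=1$,
which we do not need.

The order of magnitude $N/(\log N)^{3/2}$ was established by Iwaniec
\cite{Iwa72}, without the congruence condition, both for representations by
$f$ that need not be primitive and for primitive representations by some form
in the genus of $f$. He went on to treat general quadratic polynomials in
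\cite{Iwa74}, and to develop the underlying half-dimensional sieve in
\cite{Iwa76}. For the polynomial $x^2+y^2+1$, an asymptotic formula was
recently obtained by Jiang, Lau and L\"u \cite{JLL}, using much heavier
methods. The difficulty particular to Theorem~\ref{thm:main} is that the
representation must be primitive and must be by $f$ itself.

\subsection{Methods}

The proof in \cite{FHRSS} starts from Iwaniec's tables of the integers
primitively represented by a genus. It reruns his sieve with an extra
parameter, and then applies a squarefree sieve, which needs his upper bound
uniformly in $B$. Finally, it invokes an extension of a theorem of Bourgain
and Fuchs \cite{BF}, by which almost all of the resulting integers $(p-A)/B$
are represented by every class in the genus.

A lower bound does not require a statement about almost all of these integers.
We count only primes of the shape
\[
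p=B\,n_0Kk+A,
\]
where $n_0$ and $K$ are fixed and $k$ varies. The three factors have separate
tasks.
\begin{itemize}
\item The integer $n_0$ is one primitive value of $f$. It takes care of all
local conditions.
\item The integer $K$ is a product of one value from each class of
discriminant $D$. It is primitively represented by \emph{every} class in a
certain genus.
\item The integer $k$ is a product of split primes, in a residue class that
makes $Kk\equiv1$ modulo a suitable integer.
\end{itemize}
We have no control over the class that represents $k$, but its inverse always
represents $K$. Since the three factors are pairwise coprime, composition then
gives a primitive representation of $n_0Kk$ by $f$. Fixing $n_0$ and $K$ costs
only a constant factor in the count. What remains is one sieve problem in one
fixed progression, in which no constant has to be computed.

Several of these ideas have earlier sources. Moving through a genus by
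inverting the classes of some factors goes back at least to Bernays
\cite{Ber}, and it underlies \cite{BF}. Those works show that a typical
integer has enough suitable factors, whereas we prescribe the factors in
advance. Absorbing a fixed factor into $B$ is also a known device: compare the
passage from a genus to a form in \cite{Iwa72}, and the replacement of $B$ by
$4B$ in \cite[\S3.3]{FHRSS}, both of which give up primitivity. The sieve
argument that produces $k$ is Iwaniec's \cite{Iwa72} (see also \cite{Ter}),
and we prove in full the simple case of it that we need.

We quote only the classical theory of composition and genera, Mertens'
estimates, the Bombieri--Vinogradov theorem, and two general sieve
inequalities. Each is stated before it is used.

\subsection{Local conditions for primitive representation}

Call a positive integer $n_0$ \emph{admissible} if it is primitively
represented by $f$ and
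\[
Bn_0+A\equiv\ell\pmod m,\qquad \gcd(Bn_0+A,\,2ADm)=1 .
\]
The hypothesis \eqref{eq:hyp} serves only to produce one admissible integer.
What we prove is therefore the following, in which $m$ is unrestricted.

\begin{theorem}\label{thm:general}
Let $f,A,B,m,\ell$ be as in Theorem~\ref{thm:main}, without assuming
\eqref{eq:hyp}. If an admissible integer exists, then
\[
\pi_f(N;m,\ell)\asymp \frac{N}{(\log N)^{3/2}}
\]
for large $N$. Otherwise $\pi_f(N;m,\ell)$ is bounded.
\end{theorem}

\subsection{Application to Apollonian packings}

Fix a circle of curvature $\kappa\ne0$ in a primitive integral Apollonian
packing. Sarnak \cite{Sar} observed that the curvatures of its neighbours are
the values at coprime pairs of $f_\kappa(x,y)-\kappa$, for a primitive
positive definite form $f_\kappa$ of discriminant $-4\kappa^2$. The case
$A=-\kappa$, $B=1$ of Theorem~\ref{thm:main} counts the primes among them.
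This gives \cite[Theorem 1.3]{FHRSS}, which is used in the study of prime
components in \cite{FFH}.

\subsection{Paper structure}

Section~\ref{sec:rep} constructs $K$. Section~\ref{sec:proof} finds the
integers $k$ and proves the two theorems. Section~\ref{sec:local}, which does
not depend on Section~\ref{sec:proof}, constructs $n_0$ from \eqref{eq:hyp}.
The letters $p,q,q_1,q_2$ always denote primes.

\section{Representability by one class}\label{sec:rep}

All forms are primitive, of discriminant $D$, and positive definite if $D<0$.
Their $\mathrm{SL}_2(\ZZ)$-classes make up a finite abelian group $G$ under
composition, with identity $1$. We write $[u,v,w]$ for the class of
$ux^2+vxy+wy^2$. For $C\in G$, let $R(C)$ be the set of positive integers
primitively represented by the forms in $C$. We use three classical facts; see
\cite[Chapter~14]{Cas}, or \cite[\S\S2--3]{Cox} for $D<0$.

\begin{itemize}
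\item[(F1)] A positive integer $n$ lies in $R(C)$ if and only if $C=[n,v,w]$
for some $v,w\in\ZZ$.
\item[(F2)] We have $[u,v,w]^{-1}=[u,-v,w]$, and
$[n,v,n'w]\,[n',v,nw]=[nn',v,w]$ for coprime positive $n,n'$.
\item[(F3)] If $R(C)$ contains an integer congruent to $1$ modulo $8|D|$, then
$C$ is a square in $G$.
\end{itemize}
Fact (F3) is Gauss's principal genus theorem: every genus character equals $1$
at such an integer, and every class in the principal genus is a square.

Let $\chi=\left(\frac{D}{\cdot}\right)$ be the Kronecker symbol. As $D$ is not
a square, $\chi$ is a non-principal real character modulo $|D|$. Call a
positive integer \emph{split} if it is odd and $\chi(q)=1$ for each of its
prime factors $q$. The next two lemmas are standard.

\begin{lemma}\label{lem:comp}
Let $C,C'\in G$.
\begin{enumerate}
\item $R(C)=R(C^{-1})$.
\item If $n\in R(C)$ and $n'\in R(C')$ are coprime, then $nn'\in R(CC')$.
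\item No odd prime $q$ with $\chi(q)=-1$ divides an element of $R(C)$.
\item Every split integer lies in $R(E)$ for some $E\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from (F2) on replacing $y$ by $-y$.

For (2), write $C=[n,v,w]$ and $C'=[n',v',w']$. Both $v$ and $v'$ have the
parity of $D$, so there is a $\beta$ with $\beta\equiv v\pmod{2n}$ and
$\beta\equiv v'\pmod{2n'}$. Then $4n$ and $4n'$ divide $\beta^2-D$, and so
$\beta^2-D=4nn'e$ for an integer $e$. Substitutions $x\mapsto x+jy$ show that
$C=[n,\beta,n'e]$ and $C'=[n',\beta,ne]$. Hence $CC'=[nn',\beta,e]$.

For (3), note that $D$ is a square modulo every $n\in R(C)$, by (F1).

For (4), let $n$ be split. By Hensel's lemma and the Chinese remainder
theorem, $D$ is a square modulo $4n$, say $D=v^2-4nw$. The form
$nx^2+vxy+wy^2$ is primitive because $\gcd(n,D)=1$, and we take $E=[n,v,w]$.
\end{proof}

\begin{lemma}\label{lem:approx}
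Let $g$ be a form and $S$ a finite set of primes. For each $q\in S$, let
$e_q\ge1$ and let $(u_q,v_q)\not\equiv(0,0)\pmod q$. Then there are coprime
integers $x,y$ with $g(x,y)>0$ and
\[
(x,y)\equiv(u_q,v_q)\pmod{q^{e_q}}\qquad\text{for all } q\in S.
\]
In particular, each $R(C)$ contains an integer coprime to any given non-zero
integer.
\end{lemma}

\begin{proof}
The form $g$ is positive at some primitive vector, so after a change of
variables in $\mathrm{SL}_2(\ZZ)$ we may assume $g(1,0)>0$. Choose $y>0$
satisfying its congruences. Then choose $x$ satisfying its congruences, with
$x\equiv1$ modulo each prime factor of $y$ outside $S$, and so large that
$g(x,y)>0$. No prime divides both $x$ and $y$. The last assertion follows
because $g$ is primitive, so that no prime divides all of $g(1,0)$, $g(0,1)$
and $g(1,1)$.
\end{proof}

The following proposition takes the place of the theorem of Bourgain and
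Fuchs.

\begin{proposition}\label{prop:K}
Let $M$ be a positive multiple of $8|D|$. There is a split integer $K$,
coprime to $M$, such that $Kk\in R(1)$ for every split integer $k$ satisfying
\[
\gcd(k,K)=1\qquad\text{and}\qquad Kk\equiv1\pmod M .
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:approx}, we can choose successively an integer $n_C\in R(C)$
for each $C\in G$, coprime to $M$ and to the earlier choices. Put
\[
K=\prod_{C\in G}n_C,\qquad \Gamma=\prod_{C\in G}C .
\]
Then $K\in R(\Gamma)$ by Lemma~\ref{lem:comp}(2), and $K$ is split by
Lemma~\ref{lem:comp}(3). Since $n_C$ also lies in $R(C^{-1})$, we may invert
any one class in the product. Thus
\begin{equation}\label{eq:flip}
K\in R(\Gamma C^{-2})\qquad\text{for every } C\in G .
\end{equation}

Now let $k$ be as in the statement, and take $E$ with $k\in R(E)$. Then
$Kk\in R(\Gamma E)$, so (F3) gives $\Gamma E=C^2$ for some $C\in G$. Using
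\eqref{eq:flip} for this $C$, we find that $Kk\in R(\Gamma C^{-2}E)=R(1)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Most of this section is devoted to the following proposition, which does not
involve quadratic forms.

\begin{proposition}\label{prop:sieve}
Let $H,Q,r$ be fixed positive integers such that
\[
2ADH\mid Q,\qquad \gcd\bigl(r(Hr+A),\,Q\bigr)=1,\qquad \chi(r)=1 .
\]
For large $X$, there are $\gg X/(\log X)^{3/2}$ split integers $k\le X$ such
that $k\equiv r\pmod Q$ and $Hk+A$ is prime.
\end{proposition}

\subsection{Set-up}

We use four standard results.

\smallskip\noindent
\emph{Mertens' estimate} \cite[Corollary~4.12]{MV}. For $\epsilon=\pm1$ there
is a constant $b_\epsilon$, depending on $D$, such that
\begin{equation}\label{eq:mertens}
\sum_{q\le w,\ \chi(q)=\epsilon}\frac1q
=\frac12\log\log w+b_\epsilon+O_D\Bigl(\frac1{\log w}\Bigr)\qquad(w\ge2).
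\end{equation}

\smallskip\noindent
\emph{The Bombieri--Vinogradov theorem} \cite[Theorem~17.1]{IK}. Let
$\pi(Y;d,j)$ count the primes $p\le Y$ with $p\equiv j\pmod d$. For fixed
$\theta<1/2$,
\begin{equation}\label{eq:BV}
\sum_{d\le Y^\theta}\ \max_{\gcd(j,d)=1}
\Bigl|\pi(Y;d,j)-\frac{\Li Y}{\varphi(d)}\Bigr|\ll_\theta\frac{Y}{(\log Y)^2}.
\end{equation}

\smallskip\noindent
\emph{Brun's upper bound sieve} \cite[Theorem~2.2]{HR}. Suppose that a set
$\mathscr N$ of integers in $[1,Y]$ avoids $\rho(q)\le2$ residue classes
modulo each prime $q\le\sqrt Y$. Then, with an absolute implied constant,
\begin{equation}\label{eq:brun}
|\mathscr N|\ll Y\prod_{q\le\sqrt Y}\Bigl(1-\frac1q\Bigr)^{\rho(q)} .
\end{equation}

\smallskip\noindent
\emph{The half-dimensional sieve} (\cite{Iwa76};
\cite[Theorem~11.13 and Chapter~14]{FI}). Let $\mathscr M$ be a finite set of
integers and $\mathscr M_d$ the set of its elements divisible by $d$. Let
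$\mathscr P$ be a set of primes, and $P(z)$ the product of those below $z$.
Let $h$ be multiplicative, with $0\le h(q)<1$ for $q\in\mathscr P$, and put
$V(z)=\prod_{q\mid P(z)}(1-h(q))$. Suppose that, for some constant $L$,
\begin{equation}\label{eq:dim}
\frac{V(w)}{V(w')}\le\Bigl(\frac{\log w'}{\log w}\Bigr)^{1/2}
\Bigl(1+\frac{L}{\log w}\Bigr)\qquad(2\le w<w').
\end{equation}
Then for $T>0$, $z\ge2$ and $1\le s\le2$, the number of elements of
$\mathscr M$ coprime to $P(z)$ is at least
\begin{equation}\label{eq:half}
TV(z)\Bigl(\psi(s)-O_L\bigl((\log z)^{-1/6}\bigr)\Bigr)
-\sum_{d\mid P(z),\ d\le z^s}\bigl||\mathscr M_d|-h(d)T\bigr|,
\end{equation}
where, with $\gamma$ denoting Euler's constant,
\[
\psi(s)=\sqrt{\frac{e^\gamma}{\pi s}}\int_1^s\frac{dt}{\sqrt{t(t-1)}}
\ \ge\ \frac12\sqrt{s-1}.
\]

\smallskip
To prove Proposition~\ref{prop:sieve}, let $0<\delta\le1/10$ be a constant to
be chosen at the end, and take
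\begin{gather*}
\mathscr M=\{1\le k\le X:\ k\equiv r \!\!\pmod Q,\ Hk+A\text{ prime}\},\qquad
\mathscr P=\{q\nmid Q:\ \chi(q)=-1\},\\
h(d)=\frac1{\varphi(d)},\qquad T=\frac{\Li(HX+A)}{\varphi(HQ)},\qquad
z=X^{1/2-2\delta},\qquad s=\frac{1-2\delta}{1-4\delta}.
\end{gather*}
Thus $z\ge X^{3/10}$, $z^s=X^{1/2-\delta}$ and $1+2\delta\le s\le4/3$. Let
$\mathscr S$ be the set of $k\in\mathscr M$ coprime to $P(z)$. Until the
proposition is proved, $X$ is large in terms of $\delta$ and the fixed data.
Constants may depend on $A,D,H,Q$, but they depend on $\delta$ only where a
subscript says so.

\subsection{Level of distribution}

Let $\gcd(d,Q)=1$. The map $k\mapsto Hk+A$ identifies $\mathscr M_d$ with the
set of primes $p$ such that
\[
A<p\le HX+A,\qquad p\equiv Hr+A\pmod{HQ},\qquad p\equiv A\pmod d .
\]
Since $AH\mid Q$ and $\gcd(Hr+A,Q)=1$, the two congruences define a single
reduced class $j$ modulo $HQd$. Hence
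$|\mathscr M_d|=\pi(HX+A;HQd,j)+O(1)$. As
$\varphi(HQd)=\varphi(HQ)\varphi(d)$, applying \eqref{eq:BV} with
$\theta=(1-\delta)/2$ gives
\begin{equation}\label{eq:level}
\sum_{d\mid P(z),\ d\le z^s}\bigl||\mathscr M_d|-h(d)T\bigr|
\ll_\delta\frac{X}{(\log X)^2}.
\end{equation}

\subsection{Applying the sieve}

\begin{lemma}\label{lem:lower}
We have $|\mathscr S|\ge c_1\delta^{1/2}X/(\log X)^{3/2}$, where $c_1>0$ does
not depend on $\delta$.
\end{lemma}

\begin{proof}
The primes $q\in\mathscr P$ are odd, so $h(q)\le1/2$. Since
$h(q)=1/q+O(1/q^2)$, the estimate \eqref{eq:mertens} gives both
\eqref{eq:dim} and $V(z)\gg(\log X)^{-1/2}$. Also $T\gg X/\log X$ and
$\psi(s)\ge\frac12\delta^{1/2}$. Insert these bounds and \eqref{eq:level} into
\eqref{eq:half}.
\end{proof}

\begin{lemma}\label{lem:two}
At most $c_2\delta^{3/2}X/(\log X)^{3/2}$ elements of $\mathscr S$ are not
split, where $c_2>0$ does not depend on $\delta$.
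\end{lemma}

\begin{proof}
Suppose that $k\in\mathscr S$ is not split. Since $k\equiv r\pmod Q$, we have
$\gcd(k,Q)=1$ and $\chi(k)=1$. So $k$ has a positive even number of prime
factors with $\chi(q)=-1$, counted with multiplicity. Each of them is at least
$z>X^{1/4}$, so there are exactly two. Therefore
\[
k=tq_1q_2,\qquad z\le q_1\le q_2,\qquad q_1\le X^{1/2},\qquad
t\le X/z^2=X^{4\delta},\qquad t\text{ split}.
\]

Fix a pair $(t,q_1)$ that occurs, and put $Y=X/(tq_1)$, so that
$X^{3/10}\le q_2\le Y$. If $q_2>\sqrt Y+|A|$, then $q_2$ and $Htq_1q_2+A$ are
both primes larger than $\sqrt Y$. Such $q_2$ avoid the two distinct classes
$0$ and $-A(Htq_1)^{-1}$ modulo each prime $q\le\sqrt Y$ not dividing $Qtq_1$.
By \eqref{eq:brun} and \eqref{eq:mertens}, the number of possible $q_2$ is
\[
\ll\sqrt Y+\frac{Y}{(\log Y)^2}\Bigl(\frac{Qtq_1}{\varphi(Qtq_1)}\Bigr)^2
\ll\frac{X}{(\log X)^2}\cdot\frac1{q_1}\cdot\frac{t}{\varphi(t)^2}.
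\]
It remains to sum over $q_1$ and $t$. By \eqref{eq:mertens} again,
\[
\sum_{z\le q_1\le X^{1/2}}\frac1{q_1}
=\log\frac1{1-4\delta}+O\Bigl(\frac1{\log X}\Bigr)\ll\delta
\]
and
\[
\sum_{\substack{t\le X^{4\delta}\\ t\text{ split}}}\frac{t}{\varphi(t)^2}
\le\prod_{\substack{q\le X^{4\delta}\\ \chi(q)=1}}
\Bigl(1+\frac{q^2}{(q-1)^3}\Bigr)\ll(\delta\log X)^{1/2}.
\]
Multiplying the three bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sieve}]
Take $\delta=\min\{1/10,\,c_1/(2c_2)\}$. By Lemmas~\ref{lem:lower}
and~\ref{lem:two}, the set $\mathscr M$ contains at least
$\frac12c_1\delta^{1/2}X/(\log X)^{3/2}$ split integers.
\end{proof}

\subsection{Passing from split integers to one form}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
If a prime $p>2|AD|m$ is counted by $\pi_f(N;m,\ell)$, then $(p-A)/B$ is
admissible. So the count is bounded when there is no admissible integer.

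\smallskip
\emph{The lower bound.} Let $n_0$ be admissible and put $M=8|AD|Bmn_0$. The
integer $Bn_0+A$ is coprime to $2ADm$. Being coprime to $A$, it is also
coprime to $Bn_0$, and hence to $M$. Let $K$ be given by
Proposition~\ref{prop:K}, put
\[
H=Bn_0K,\qquad Q=MK,
\]
and choose $r>0$ with
\[
Kr\equiv1\pmod M,\qquad r\equiv1\pmod K .
\]
We check the hypotheses of Proposition~\ref{prop:sieve}. By construction,
$2ADH\mid Q$ and $\gcd(r,Q)=1$. Since $K$ is split, $\chi(r)=\chi(Kr)=1$.
Finally, $Hr+A$ is congruent to $Bn_0+A$ modulo $M$ and to $A$ modulo $K$. As
$\gcd(A,K)=1$, it is coprime to $Q$.

Apply that proposition with $X=(N-A)/H$. It gives $\gg N/(\log N)^{3/2}$
distinct primes
\[
p=Bn_0Kk+A\le N
\]
with $k$ split, $\gcd(k,K)=1$ and $Kk\equiv1\pmod M$. For each of them,
$Kk\in R(1)$ by Proposition~\ref{prop:K}. Since $n_0\mid M$, the integers
$n_0$ and $Kk$ are coprime, so $f$ primitively represents $n_0Kk$ by
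Lemma~\ref{lem:comp}(2). Since $m\mid M$, we have
$p\equiv Bn_0+A\equiv\ell\pmod m$. Thus each $p$ is counted by
$\pi_f(N;m,\ell)$.

\smallskip
\emph{The upper bound.} Put $Y=N+|A|$, and let $p=Bn+A$ be a counted prime
larger than $\sqrt Y+|A|$. Then $1\le n\le Y$. For each prime $q\le\sqrt Y$
with $q\nmid2AB$, the integer $n$ avoids the non-zero class $-AB^{-1}$ modulo
$q$. If $\chi(q)=-1$, it also avoids $0$, by Lemma~\ref{lem:comp}(3). Hence
\eqref{eq:brun} and \eqref{eq:mertens} give
\[
\pi_f(N;m,\ell)\ll\sqrt Y+\frac{Y}{(\log Y)^{3/2}}
\ll\frac{N}{(\log N)^{3/2}}. \qedhere
\]
\end{proof}

Theorem~\ref{thm:main} follows from Theorem~\ref{thm:general} and
Lemma~\ref{lem:local} below, part (1) being the case $m=1$.

\section{Local conditions}\label{sec:local}

Because $n_0$ is chosen as a value of $f$, we need no criterion for an integer
to be represented. It is enough to choose the variables modulo a few prime
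powers.

\begin{lemma}\label{lem:local}
If \eqref{eq:hyp} holds, then an admissible integer exists.
\end{lemma}

\begin{proof}
For each prime $q\mid2ADm$, we find a pair $(u,v)\not\equiv(0,0)\pmod q$ such
that $Bf(u,v)+A$ is not divisible by $q$, and is congruent to $\ell$ modulo
the exact power of $q$ dividing $m$. Lemma~\ref{lem:approx} then provides
coprime $x,y$ for which $n_0=f(x,y)$ is admissible.

\smallskip
\textit{Case 1: $q\mid m$.} Let $q^e$ be the exact power of $q$ dividing $m$.
By \eqref{eq:hyp}, we have $q\nmid2DB\ell$, and
$t\equiv B^{-1}(\ell-A)\pmod{q^e}$ is a unit. It suffices to solve
$f(u,v)\equiv t\pmod{q^e}$. Over $\mathbb F_q$, the form $f$ is equivalent to
$\alpha u^2+\beta v^2$ with $\alpha\beta\ne0$. The expressions $\alpha u^2$
and $t-\beta v^2$ each take $(q+1)/2$ values, so they have a value in common,
and $f(u,v)\equiv t\pmod q$ is soluble. At a solution,
$u\,\partial_xf+v\,\partial_yf\equiv2t\not\equiv0\pmod q$, so Hensel's lemma
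lifts it to a solution modulo $q^e$.

\smallskip
\textit{Case 2: $q\nmid m$ and $q\mid AB$.} Choose $(u,v)$ among $(1,0)$,
$(0,1)$, $(1,1)$ with $q\nmid f(u,v)$. Since $\gcd(A,B)=1$, the prime $q$
divides exactly one of $Bf(u,v)$ and $A$.

\smallskip
\textit{Case 3: $q\nmid mAB$.} Then $q\mid2D$, and since $q\nmid A$ it
suffices to find a non-trivial zero of $f$ modulo $q$. If $q\mid a$, take
$(1,0)$. If $q\nmid a$ and $q$ is odd, take $(-b,2a)$, for which $f=-aD$. If
$q=2$ and there were no such zero, then $a$, $c$ and $a+b+c$ would be odd.
Then $b$ would be odd too, and $D=b^2-4ac\equiv5\pmod8$. As $AB$ is odd, this
contradicts \eqref{eq:hyp}.
\end{proof}

\begin{remark}
If $AB$ is odd and $D\equiv5\pmod8$, then $a,b,c$ are odd, so $Bf(x,y)+A$ is
even for all coprime $x,y$ and no integer is admissible. This is the
obstruction pointed out in \cite[\S1.1]{FHRSS}.
\end{remark}

\begin{thebibliography}{FHR{$^+$}25}

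\bibitem[Ber12]{Ber}
P.~Bernays.
\newblock \emph{\"Uber die Darstellung von positiven, ganzen Zahlen durch die
primitiven, bin\"aren quadratischen Formen einer nicht-quadratischen
Diskriminante}.
\newblock Dissertation, G\"ottingen, 1912.

\bibitem[BF12]{BF}
J.~Bourgain and E.~Fuchs.
\newblock On representation of integers by binary quadratic forms.
\newblock \emph{Int. Math. Res. Not.}, 2012(24):5505--5553, 2012.

\bibitem[Cas78]{Cas}
J.~W.~S. Cassels.
\newblock \emph{Rational Quadratic Forms}.
\newblock Academic Press, 1978.

\bibitem[Cox13]{Cox}
D.~A. Cox.
\newblock \emph{Primes of the Form $x^2+ny^2$}.
\newblock Wiley, second edition, 2013.

\bibitem[FFH{$^+$}24]{FFH}
H.~Friedlander, E.~Fuchs, P.~Harris, C.~Hsu, J.~Rickards, K.~Sanden,
D.~Schindler, and K.~E. Stange.
\newblock Prime and thickened prime components in Apollonian circle packings.
\newblock arXiv:2410.00177, 2024.

\bibitem[FHR{$^+$}25]{FHRSS}
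E.~Fuchs, C.~Hsu, J.~Rickards, D.~Schindler, and K.~E. Stange.
\newblock Primes represented by shifted quadratic forms: on primitivity and
congruence classes.
\newblock arXiv:2504.20289, 2025.

\bibitem[FI10]{FI}
J.~Friedlander and H.~Iwaniec.
\newblock \emph{Opera de Cribro}.
\newblock Amer. Math. Soc. Colloq. Publ. 57, 2010.

\bibitem[HR74]{HR}
H.~Halberstam and H.-E. Richert.
\newblock \emph{Sieve Methods}.
\newblock Academic Press, 1974.

\bibitem[IK04]{IK}
H.~Iwaniec and E.~Kowalski.
\newblock \emph{Analytic Number Theory}.
\newblock Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem[Iwa72]{Iwa72}
H.~Iwaniec.
\newblock Primes of the type $\phi(x,y)+A$ where $\phi$ is a quadratic form.
\newblock \emph{Acta Arith.}, 21:203--234, 1972.

\bibitem[Iwa74]{Iwa74}
H.~Iwaniec.
\newblock Primes represented by quadratic polynomials in two variables.
\newblock \emph{Acta Arith.}, 24:435--459, 1973/74.

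\bibitem[Iwa76]{Iwa76}
H.~Iwaniec.
\newblock The half dimensional sieve.
\newblock \emph{Acta Arith.}, 29:69--95, 1976.

\bibitem[JLL26]{JLL}
Y.~Jiang, Y.-K. Lau, and G.~L\"u.
\newblock An asymptotic formula for primes of the form $u^2+v^2+1$.
\newblock arXiv:2611.12467, 2026.

\bibitem[MV07]{MV}
H.~L. Montgomery and R.~C. Vaughan.
\newblock \emph{Multiplicative Number Theory I: Classical Theory}.
\newblock Cambridge University Press, 2007.

\bibitem[Sar07]{Sar}
P.~Sarnak.
\newblock Letter to J.~Lagarias.
\newblock \url{https://web.math.princeton.edu/sarnak/AppolonianPackings.pdf},
2007.

\bibitem[Ter18]{Ter}
J.~Ter\"av\"ainen.
\newblock The Goldbach problem for primes that are sums of two squares plus
one.
\newblock \emph{Mathematika}, 64(1):20--70, 2018.

\end{thebibliography}

\end{document}
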